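\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{\bf Set-Valued Martingale Representation and\\ Backward SDEs: the Critical Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
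\maketitle

\begin{abstract}
We study the representation of martingales whose values are compact convex subsets of $\R^d$, and set-valued backward stochastic differential equations (BSDEs) whose driver depends on the martingale integrand. We show that the dimension decides whether an It\^o calculus exists in the Hausdorff metric. If $d\le4$, every square-integrably bounded set-valued martingale of a Brownian filtration is the time-additive stochastic integral of a unique integrand that is square-integrable in the Hausdorff norm, and it has a finite quadratic variation. If $d\ge5$, there is a bounded set-valued martingale whose integrand has infinite Hausdorff norm almost everywhere and whose quadratic variation is infinite. In every dimension we find the critical integrability exponent of the integrand and the critical variation exponent of the paths. We then prove existence and uniqueness for set-valued BSDEs with $Z$-dependent drivers that are Lipschitz in the metric generated by Hukuhara differences. Under the Hausdorff Lipschitz condition, uniqueness fails for every $d\ge2$.
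\end{abstract}

\noindent{\bf Keywords.} Set-valued martingale, martingale representation, set-valued BSDE, Hausdorff metric, Hukuhara difference, metric entropy.

\medskip
\noindent{\it 2020 AMS Mathematics subject classification:} 60H05, 60H10, 60G44, 28B20, 52A20.

\section{Introduction}

Set-valued stochastic processes arise when a dynamic problem has several criteria and no canonical way of ranking them. Risk measures for multi-asset portfolios \cite{FR} and the values of multivariate control problems \cite{IZ} are typical examples. With a single criterion, such quantities are described by a {\it backward stochastic differential equation} (BSDE)
\begin{equation}\label{scalar}
y_t=\xi+\int_t^Tf(r,y_r,z_r)\,dr-\int_t^Tz_r\,dB_r,\qquad t\in[0,T].
\end{equation}
The theory of \eqref{scalar} (cf.\ \cite{PP}) rests on two facts. Every square-integrable martingale is an It\^o integral, and the size of its integrand is controlled by the size of its terminal value. The second fact allows $f$ to depend on $z$, and for a cash-additive risk measure all the nonlinearity lies in this dependence.

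Ararat, Ma and Wu \cite{AMW} began the corresponding theory for compact convex subsets of $\R^d$, with Minkowski addition and the Hausdorff metric $h$. They solved the equation when the driver is free of $Z$, and left open the general case
\begin{equation}\label{bsde0}
Y_t+\int_t^TZ_r\,dB_r=\xi+\int_t^Tf(r,Y_r,Z_r)\,dr,\qquad t\in[0,T].
\end{equation}
The obstacle is the martingale representation. The Aumann--It\^o integral used in \cite{Kis} is a martingale only when it is single-valued \cite{ZY}. This also applies to the martingale integrals with which \eqref{bsde0} is studied in \cite{ZGH}. The extended integral of \cite{AMW} (see also \cite{AM}) does represent truly set-valued martingales. However, it is not additive in time, and its integrand is a set of processes rather than a process, so that there is no value $Z_r$ to insert in the driver. A more general framework of integration is called for in \cite[\S5]{AMW}. The set-valued It\^o formula of \cite{IZ} takes a different route, which assumes that the sets have smooth boundaries and depend smoothly on a state variable.

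There is a natural candidate for the integrand of a set-valued martingale $M$. For each unit vector $u$, the support function $s_{M_t}(u)$ is a real martingale. Its integrand $Z_t(u)$ is the volatility of the supporting hyperplane with normal $u$, and Hilbert space theory shows that $Z_t$ is square-integrable in $u$. But the Hausdorff metric is the {\it supremum} norm in $u$. For this norm, martingales have in general neither a representation nor a finite quadratic variation. The question is whether convexity restores them.

Our first goal is to answer this question. We prove that the estimate
\begin{equation}\label{main}
\E\int_0^T\sup_{|u|=1}|Z_t(u)|^2\,dt\le C\,\E\|M_T\|^2
\end{equation}
{\it holds for all set-valued martingales if and only if $d\le4$} (Theorems \ref{rep} and \ref{counter}). For $d\le4$ the integrand is H\"older continuous in $u$, the integral is a Hausdorff limit of Minkowski sums, the sums $\sum_ih^2(M_{t_{i+1}},M_{t_i})$ converge, and It\^o's formula holds. For $d\ge5$ we construct a bounded martingale for which these sums tend to infinity. This last statement does not refer to any integral, so the failure cannot be repaired by another definition of it. We also find what survives in higher dimensions. The supremum in \eqref{main} can be replaced by the $L^p$-norm on the sphere when
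\[
(d-1)\Big(\frac12-\frac1p\Big)<2,
\]
and not when the reverse strict inequality holds. The critical exponent for the $q$-variation of the paths in the Hausdorff metric is $\max\{2,(d-1)/2\}$ (Theorem \ref{variation}).

Our second goal is the equation \eqref{bsde0}. We prove that it is well-posed when the driver is Lipschitz for the metric generated by Hukuhara differences and $Z$ is measured in any of the above norms (Theorem \ref{wellposed}). For $d\le4$ this includes the Hausdorff norm. One might expect the Hausdorff Lipschitz condition of \cite{AMW} to suffice as well. We show that it gives well-posedness exactly when $Z$ is measured in mean square, in every dimension $d\ge2$ (Theorem \ref{sharp}).

The proofs draw on several known ideas. The positive results combine Bronshtein's entropy bound \cite{Bro}, Dudley's chaining \cite{Dud67}, and the link between uniform convexity and martingale inequalities due to Pisier \cite{Pis}. Related entropy bounds for martingales appear in repeated games \cite{Ney} and in sequential prediction \cite{RST}. Bronshtein's bound also produces a change of rate at $d=5$ in the statistical estimation of convex bodies \cite{GKM}. The hardest case for us is $d=5$, where no single scale gives a counterexample. Our construction there is in the spirit of the multiscale arguments of \cite{Dud82,AKT}, with weights of Az\'ema--Yor type \cite{AY} in place of stopping. To our knowledge, the thresholds for set-valued martingales and the results on \eqref{bsde0} obtained here are new, except that well-posedness for the mean-square norm is a standard Hilbert space argument.

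The paper proceeds as follows. In \S2 we collect the facts on convex sets that we need, and in \S3 we define the stochastic integral. The main estimates are proved in \S4. In \S5 we prove the representation theorem, construct the counterexample, and study the variation of the paths. Set-valued BSDEs are treated in \S6.

\section{Basics of Convex-Valued Analysis}

Throughout the paper $d\ge2$ and $n:=d-1$. The letters $C,c$ denote positive constants that may change from line to line. They depend only on $d$, on the parameters $m,T$ of \S3, and on the exponents and Lipschitz constants in the statement at hand. We refer to \cite{Sch} for standard facts on convex sets.

\subsection{Spaces of Sets and Support Functions}

Let $\K$ be the set of nonempty compact convex subsets of $\R^d$, with the Hausdorff metric $h$, and put $\|A\|:=h(A,\{0\})$. Let $\U$ be the closed unit ball, $\Sp$ the unit sphere, and $\sigma$ the uniform probability measure on $\Sp$. The support function $s_A(u):=\max_{a\in A}\langle u,a\rangle$, $u\in\Sp$, is $\|A\|$-Lipschitz, and
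\[
s_{A+A'}=s_A+s_{A'},\qquad s_{\lambda A}=\lambda s_A\quad(\lambda\ge0),\qquad h(A,A')=\|s_A-s_{A'}\|_\infty .
\]
A function on $\Sp$ is a support function if and only if its positively homogeneous extension is convex. The support functions form a closed convex cone in $C(\Sp)$.

The formal differences of sets form the R\aa dstr\"om--H\"ormander space $\V:=\{s_A-s_{A'}:A,A'\in\K\}$, which is dense in $C(\Sp)$. We use the following separable completions of $\V$. For $2\le p<\infty$ let $\X_p:=L^p(\Sp,\sigma)$, and let $\X_\infty:=C(\Sp)$ be the completion in the Hausdorff norm. For $0<\alpha<1$ let $\X^\alpha$ be the closure of $\V$ in the H\"older norm
\[
\|g\|_{(\alpha)}:=\|g\|_\infty+\sup_{u\ne v}\frac{|g(u)-g(v)|}{|u-v|^\alpha}.
\]
For $g\in\X_2$ and $2\le p\le\infty$, we write $\|g\|_p\in[0,\infty]$ for the norm of $L^p(\Sp,\sigma)$.

\begin{defn}
For $p\in[2,\infty]$ put $\theta_p:=n(\frac12-\frac1p)$. We call $p$ {\it subcritical} if $\theta_p<2$, and {\it supercritical} if $\theta_p>2$ or if $(d,p)=(5,\infty)$.
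\end{defn}

Thus every $p\in[2,\infty]$ is subcritical if $d\le4$, and every finite $p$ is subcritical if $d=5$. For $d\ge6$ the dividing value is $2(d-1)/(d-5)$.

\subsection{The Hukuhara Metric}

The Hukuhara difference $A\ominus A'$ is the set $P\in\K$ with $A=A'+P$, when there is one. Although it need not exist, any two sets are joined by two such differences, since $A+P'=A'+P$ for suitable $P,P'$. We define the {\it Hukuhara metric}
\[
D(A,A'):=\inf\{\|P\|+\|P'\|:\ P,P'\in\K,\ A+P'=A'+P\}.
\]
Then $D(A,A')=|s_A-s_{A'}|_*$, where $|\cdot|_*:C(\Sp)\to[0,\infty]$ is the gauge of the set
\[
\mathcal B:=\{s_P-s_{P'}:\ \|P\|+\|P'\|\le1\}.
\]
On $\V$ this gauge is known as the Bartels--Pallaschke norm (cf.\ \cite{BP}).

\begin{prop}\label{Dprop}
(i) $\mathcal B$ is convex, symmetric and compact in $C(\Sp)$. Its elements are $1$-Lipschitz and bounded by $1$.

(ii) $|\cdot|_*$ is lower semicontinuous and satisfies Jensen's inequality for Bochner integrals and conditional expectations in $C(\Sp)$.

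(iii) $h\le D$ and $|s_A|_*=\|A\|$. If $A\ominus A'$ exists, then $D(A,A')=h(A,A')=\|A\ominus A'\|$. Moreover, $D$ is the largest metric on $\K$ that equals $\|A\ominus A'\|$ on all such pairs.
\end{prop}

\begin{proof}
Compactness follows from Blaschke's selection theorem, and the rest of (i) is clear. As the gauge of a closed convex set in a separable space, $|\cdot|_*$ is the supremum of countably many continuous linear functionals. This gives (ii). By (i) we have $\|\cdot\|_\infty\le|\cdot|_*$, while $|s_P|_*\le\|P\|=\|s_P\|_\infty$. This gives the first two sentences of (iii). For the last one, apply the triangle inequality through the set $A+P'=A'+P$.
\end{proof}

We shall use the following entropy bound.

\begin{thm}[Bronshtein \cite{Bro}]\label{entropy}
For $0<\e\le1$, the set $\{A\in\K:\|A\|\le1\}$ can be covered by $\exp(C\e^{-n/2})$ Hausdorff balls of radius $\e$.
\end{thm}

\subsection{Perturbations of the Ball}

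All our examples are small perturbations of $\U$. Write $u=(u',u_d)\in\R^n\times\R$. For a function $g$ on $\R^n$ that vanishes outside $[0,1]^n$, set
\[
\widehat g(u):=u_d\,g(u'/u_d)\ \text{ if }u_d>0,\qquad \widehat g(u):=0\ \text{ otherwise}.
\]
A change of variables shows that, for the restriction of $\widehat g$ to $\Sp$,
\begin{equation}\label{hat}
c\|g\|_{L^p}\le\|\widehat g\|_p\le C\|g\|_{L^p}\quad(2\le p\le\infty),\qquad \|\widehat g\|_\infty\le\|g\|_{L^\infty}.
\end{equation}

\begin{lem}\label{chart}
Let $c_0:=(1+n)^{-3/2}$. If $g\in C^2(\R^n)$ vanishes outside $[0,1]^n$ and $|\nabla^2g|\le c_0$, then $1+\widehat g$ is the support function of a set of norm at most $2$.
\end{lem}

\begin{proof}
On $[0,1]^n$ the Hessian of $\sqrt{1+|x|^2}$ is at least $c_0I$, so $\sqrt{1+|x|^2}+g(x)$ is convex on $\R^n$. Hence its perspective function $|u|+\widehat g(u)$ is convex on $\{u_d>0\}$. Near any other nonzero point this function equals $|u|$. It is therefore convex along every line that misses the origin, and by continuity on $\R^d$. Finally, $|g|\le c_0\le1$ by Taylor's formula.
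\end{proof}

We fix once and for all $\psi\in C_c^\infty((\frac15,\frac45)^n)$ with $0\le\psi\le1$ and $\psi=1$ on $[\frac25,\frac35]^n$. For a cube $Q=x_Q+\ell[0,1)^n$ we write $\psi_Q(x):=\psi((x-x_Q)/\ell)$.

\section{Set-Valued Stochastic Analysis via Support Functions}

Let $B$ be an $m$-dimensional Brownian motion on a complete probability space $(\Omega,\F,\mathbb P)$, and let $\{\F_t\}_{t\in[0,T]}$ be its augmented natural filtration.

\subsection{Set-Valued Martingales}

Let $\LL^2$ be the set of $\F_T$-measurable $\xi:\Omega\to\K$ with $\E\|\xi\|^2<\infty$. Conditional expectations of sets, and pathwise time integrals of sets, are defined through selections as usual. We need only that they commute with the support function (cf.\ \cite[Chapter 2]{Mol}):
\[
s_{\E[\xi|\F_t]}=\E[s_\xi|\F_t],\qquad s_{\int_t^TF_rdr}=\int_t^Ts_{F_r}\,dr .
\]
By a {\it set-valued martingale} we mean a process $M_t=\E[\xi|\F_t]$ with $\xi\in\LL^2$. For every $\eta\in L^2(\Omega;C(\Sp))$, the martingale $\E[\eta|\F_t]$ has a continuous version, by approximation with simple functions and Doob's inequality. We always use this version. In particular, $M$ is $h$-continuous.

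\subsection{Stochastic Integrals}

Let $\X$ be one of the spaces $\X_p$, $\X^\alpha$. For $z=(z^1,\dots,z^m)\in\X^m$ put $\|z\|^2:=\sum_k\|z^k\|^2$. Let $\HH(\X)$ be the Banach space of progressively measurable $\X^m$-valued processes with $\E\int_0^T\|Z_t\|^2dt<\infty$. We write $\HH_p:=\HH(\X_p)$ and $\HH^\alpha:=\HH(\X^\alpha)$. These spaces embed in $\HH_2$, and $\int Z\,dB=\sum_k\int Z^kdB^k$ denotes the It\^o integral in the Hilbert space $\X_2$. It is linear in $Z$ and additive in time.

By the martingale representation theorem, applied in an orthonormal basis, each $\F_T$-measurable $\eta\in L^2(\Omega;\X_2)$ has a unique $Z[\eta]\in\HH_2$ such that
\begin{equation}\label{hilbert}
\E[\eta|\F_t]=\E\eta+\int_0^tZ[\eta]_r\,dB_r,\qquad \|Z[\eta]\|_{\HH_2}^2\le\E\|\eta\|_2^2 .
\end{equation}
The map $\eta\mapsto Z[\eta]$ is linear, and $Z[\eta]=0$ on $(t,T]$ if $\eta$ is $\F_t$-measurable. We use the same notation for variables with values in other Hilbert spaces.

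The integral has a description in terms of sets alone. Call $Z$ {\it simple} if, for some deterministic partition $\{t_i\}$, we have $Z^k=s_{A_{ik}}-s_{A'_{ik}}$ on $(t_i,t_{i+1}]$, where the random sets $A_{ik},A'_{ik}$ are $\F_{t_i}$-measurable and take finitely many values. Simple integrands are dense in $\HH(\X)$. For such $Z$, with $\Delta_{ik}:=B^k_{t_{i+1}\wedge t}-B^k_{t_i\wedge t}$, we have $\int_0^tZ\,dB=s_{P_t}-s_{P'_t}$, where
\begin{equation}\label{mink}
P_t:=\sum_{i,k}\big(\Delta_{ik}^+A_{ik}+\Delta_{ik}^-A'_{ik}\big),\qquad
P'_t:=\sum_{i,k}\big(\Delta_{ik}^-A_{ik}+\Delta_{ik}^+A'_{ik}\big)
\end{equation}
are Minkowski sums.

\begin{lem}\label{intbound}
If $Z\in\HH^\alpha$, then $\int_0^\cdot Z\,dB$ has continuous paths in $C(\Sp)$, and
\[
\E\sup_{t\le T}\Big\|\int_0^tZ\,dB\Big\|_\infty^2\le C\|Z\|^2_{\HH^\alpha}.
\]
\end{lem}

\begin{proof}
In any space $L^p(\mu)$ with $2\le p<\infty$ one has $\E\sup_t\|\int_0^tZ\,dB\|^2\le C\,\E\int_0^T\|Z_t\|^2dt$ (cf.\ \cite{NVW}). Take $0<\beta<\alpha$ and a finite $p\ge2$ with $\beta p>n$. The norm
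\[
\Big(\int|g|^pd\sigma+\iint\frac{|g(u)-g(v)|^p}{|u-v|^{n+\beta p}}\,\sigma(du)\sigma(dv)\Big)^{1/p}
\]
is the $L^p$-norm of a linear image of $g$. It is at most $C\|g\|_{(\alpha)}$, and at least $c\|g\|_\infty$ by the Sobolev embedding. This proves the estimate for simple $Z$, and the lemma follows by density.
\end{proof}

Let $\gamma$ be the standard Gaussian measure on $\R^m$, and write $zy:=\sum_ky_kz^k$ for $y\in\R^m$.

\begin{lem}\label{qv}
Let either $\X=\X^\alpha$ and $N=\|\cdot\|_\infty$, or let $\X=\X_2$ and $N$ be a continuous seminorm on $\X_2$. For $Z\in\HH(\X)$, along deterministic partitions of $[0,T]$ with mesh tending to $0$,
\[
\sum_iN^2\Big(\int_{t_i}^{t_{i+1}}Z\,dB\Big)\longrightarrow\int_0^T\!\!\int_{\R^m}N^2(Z_ty)\,\gamma(dy)\,dt\qquad\text{in }L^1(\Omega).
\]
\end{lem}

\begin{proof}
The square roots of both sides are subadditive in $Z$. Their $L^2(\Omega)$-norms are bounded by a multiple of $\|Z\|_{\HH(\X)}$, uniformly in the partition, by Lemma \ref{intbound} or by It\^o's isometry. So we may assume that $Z$ is simple. The finitely many intervals that contain a jump time of $Z$ then contribute a vanishing amount to both sides. On each other interval, the difference of the two contributions has conditional mean zero given $\F_{t_i}$ and variance $O((t_{i+1}-t_i)^2)$. The sum of these differences tends to $0$ in $L^2(\Omega)$.
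\end{proof}

\section{Some Key Estimates}

In this section we estimate $Z[\eta]$ in norms stronger than that of $\HH_2$. We begin with random variables that take values on finitely many rays. The point is that the constant grows only logarithmically with the number of rays.

\begin{lem}\label{finite}
Let $\X$ be $\X_p$ or $\X^\alpha$. Let $E\subset\X$ have at most $e^L$ elements, where $L\ge1$, each of norm at most $a$. Let $\eta=Rx$, where $R\ge0$ and $x\in E$ are $\F_T$-measurable and $\E R^2<\infty$. Then
\begin{equation}\label{fin1}
\|Z[\eta]\|^2_{\HH(\X)}\le e^2La^2\,\E R^2 .
\end{equation}
Moreover, for all stopping times $\tau_0\le\tau_1\le\dots\le T$,
\begin{equation}\label{fin2}
\sum_i\E\big\|\E[\eta|\F_{\tau_{i+1}}]-\E[\eta|\F_{\tau_i}]\big\|^2\le e^2La^2\,\E R^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $\{\mathbf e_v\}_{v\in E}$ be the standard basis of $\R^E$, and let $\Lambda:\R^E\to\X$ be the linear map with $\Lambda\mathbf e_v=v$. Write $X_t:=\E[R\mathbf e_x|\F_t]=X_0+\int_0^t\zeta\,dB$. Then $\E[\eta|\F_t]=\Lambda X_t$ and $Z[\eta]^k=\Lambda\zeta^k$. Put $q:=1+1/L\in(1,2]$ and $\Psi(y):=|y|_{\ell^q}^2$. By H\"older's inequality,
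\begin{equation}\label{Lambda}
\|\Lambda y\|^2\le a^2|y|^2_{\ell^1}\le a^2(\#E)^{2/(L+1)}\Psi(y)\le e^2a^2\Psi(y).
\end{equation}
The uniform convexity inequality for $\ell^q$, $1<q\le2$ (cf.\ \cite{BCL}), states that
\[
\Psi(y+w)+\Psi(y-w)\ge2\Psi(y)+2(q-1)\Psi(w).
\]
Let $\Psi_\e\ge0$ be a standard mollification of $\Psi$. Averaging the last inequality in $y$ and letting $w$ tend to $0$ along a line, we get
\begin{equation}\label{hess}
\nabla^2\Psi_\e(y)(w,w)\ge2L^{-1}\Psi(w).
\end{equation}
Since $\nabla\Psi_\e$ has linear growth, It\^o's formula gives
\[
L^{-1}\,\E\int_0^T\sum_k\Psi(\zeta^k_t)\,dt\le\E\Psi_\e(X_T).
\]
As $\e\to0$ the right side tends to $\E\Psi(X_T)=\E R^2$. With \eqref{Lambda}, this proves \eqref{fin1}.

By \eqref{hess} we also have $\Psi_\e(y+w)\ge\Psi_\e(y)+\nabla\Psi_\e(y)\cdot w+L^{-1}\Psi(w)$. Take $y=X_{\tau_i}$ and $w=X_{\tau_{i+1}}-X_{\tau_i}$, and take expectations. The middle term vanishes. Summing over $i$ and using $\E\Psi_\e(X_{\tau_i})\le\E\Psi_\e(X_T)$, we obtain \eqref{fin2} in the same way.
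\end{proof}

Next we split a general variable into pieces of this kind.

\begin{lem}\label{chain}
Let $\eta:\Omega\to C(\Sp)$ be $\F_T$-measurable with $R:=|\eta|_*<\infty$. There are finite sets $E_j\subset\V$ and $\F_T$-measurable $x_j\in E_j$, $j\ge1$, such that the variables $\eta_j:=Rx_j$ satisfy $\|\eta-\sum_{j\le J}\eta_j\|_\infty\le2^{-J}R$ for all $J$, and
\[
\log\#E_j\le C2^{jn/2},\qquad \|v\|_\infty\le3\cdot2^{-j},\qquad \|v\|_{(\alpha)}\le C2^{-j(1-\alpha)}\quad(v\in E_j).
\]
\end{lem}

\begin{proof}
By Theorem \ref{entropy}, $\mathcal B$ contains a $2^{-j}$-net $\mathcal N_j$ for the supremum norm with $\log\#\mathcal N_j\le C2^{jn/2}$. We take $\mathcal N_0=\{0\}$. Let $\pi_j:\mathcal B\to\mathcal N_j$ be a Borel nearest-point map, and let $E_j$ be the range of $\pi_j-\pi_{j-1}$. Put $x_j:=(\pi_j-\pi_{j-1})(\eta/R)$, with $0/0:=0$. The sum of the $\eta_j$ telescopes, which gives the approximation. Each $v\in E_j$ is bounded by $3\cdot2^{-j}$ and is $2$-Lipschitz. Interpolating between these bounds gives the H\"older estimate.
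\end{proof}

\begin{prop}\label{key}
Let $\eta:\Omega\to C(\Sp)$ be $\F_T$-measurable with $\E|\eta|_*^2<\infty$.

(i) If $p$ is subcritical, then $Z[\eta]\in\HH_p$ and $\|Z[\eta]\|^2_{\HH_p}\le C\,\E|\eta|_*^2$.

(ii) If $d\le4$ and $0<\alpha<(5-d)/4$, then $Z[\eta]\in\HH^\alpha$ and $\|Z[\eta]\|^2_{\HH^\alpha}\le C\,\E|\eta|_*^2$.
\end{prop}

\begin{proof}
By homogeneity assume $\E|\eta|_*^2=1$, and take $\eta_j$ from Lemma \ref{chain}. By \eqref{hilbert}, $Z[\eta]=\sum_jZ[\eta_j]$ in $\HH_2$ and $\|Z[\eta_j]\|_{\HH_2}\le3\cdot2^{-j}$. Lemma \ref{finite}, with $L=C2^{jn/2}$, gives
\[
\|Z[\eta_j]\|_{\HH_\infty}\le C2^{-j(1-n/4)},\qquad \|Z[\eta_j]\|_{\HH^\alpha}\le C2^{-j(1-\alpha-n/4)}.
\]
Since $1-n/4=(5-d)/4$, the second bound is summable in case (ii). For (i) we use $\|g\|_p\le\|g\|_2^{2/p}\|g\|_\infty^{1-2/p}$ and H\"older's inequality to get
\[
\|Z[\eta_j]\|_{\HH_p}\le\|Z[\eta_j]\|_{\HH_2}^{2/p}\,\|Z[\eta_j]\|_{\HH_\infty}^{1-2/p}\le C2^{-j(1-\theta_p/2)} .
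\]
This is summable when $\theta_p<2$.
\end{proof}

\begin{rem}
An embedding into a Sobolev Hilbert space would not reach $d=4$. The support function of a segment lies in $H^r(\Sp)$ only for $r<3/2$, while $H^r(\Sp)\subset C(\Sp)$ requires $r>(d-1)/2$.
\end{rem}

\section{Set-Valued Martingales and their Integrands}

For a set-valued martingale $M$, we call $Z^M:=Z[s_{M_T}]$ the {\it integrand} of $M$. It is the only element of $\HH_2$ such that
\begin{equation}\label{repr}
s_{M_t}=s_{M_0}+\int_0^tZ^M_r\,dB_r,\qquad t\in[0,T].
\end{equation}

\subsection{Representation in the Subcritical Range}

\begin{thm}\label{rep}
Let $M$ and $M'$ be set-valued martingales.

(i) If $p$ is subcritical, then $Z^M\in\HH_p$, and
\[
\|Z^M\|^2_{\HH_p}\le C\,\E\|M_T\|^2,\qquad \|Z^M-Z^{M'}\|^2_{\HH_p}\le C\,\E D^2(M_T,M'_T).
\]
In particular, \eqref{main} holds if $d\le4$.

(ii) Let $d\le4$ and $0<\alpha<(5-d)/4$. Then $Z^M\in\HH^\alpha$, and
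\[
c\,\E\sup_{t\le T}h^2(M_t,M_0)\le\|Z^M\|^2_{\HH^\alpha}\le C\,\E D^2(M_T,M_0).
\]
If simple integrands converge to $Z^M$ in $\HH^\alpha$, then their Minkowski sums \eqref{mink} satisfy
\[
\E\sup_{t\le T}h^2(M_t+P'_t,\,M_0+P_t)\to0 .
\]

(iii) Let $d\le4$. Along deterministic partitions with mesh tending to $0$,
\[
\sum_ih^2(M_{t_{i+1}},M_{t_i})\longrightarrow\int_0^T\!\!\int_{\R^m}\|Z^M_ty\|_\infty^2\,\gamma(dy)\,dt\qquad\text{in }L^1(\Omega).
\]
For $m=1$ the limit is $\int_0^T\|Z^M_t\|_\infty^2dt$.
\end{thm}

\begin{proof}
For (i), apply Proposition \ref{key}(i) to $s_{M_T}$ and to $s_{M_T}-s_{M'_T}$. The upper bound in (ii) is Proposition \ref{key}(ii) for $s_{M_T}-s_{M_0}$, and the lower bound is Lemma \ref{intbound}. For a simple integrand $Z$ we have $h(M_t+P'_t,M_0+P_t)=\|\int_0^t(Z^M-Z)\,dB\|_\infty$, so Lemma \ref{intbound} also gives the last claim of (ii). Part (iii) now follows from Lemma \ref{qv}.
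\end{proof}

For $d\le4$, the next result therefore applies to every set-valued martingale. It applies as well to the solutions of the BSDEs in \S6 (see Remark \ref{bsderem}).

\begin{prop}[It\^o's formula]\label{ito}
Let $Y$ be an adapted $h$-continuous $\K$-valued process with $s_{Y_t}=s_{Y_0}+\int_0^tb\,dr+\int_0^tZ\,dB$. Assume that $Z\in\HH_\infty$, and that $b$ is progressively measurable in $C(\Sp)$ with $\int_0^T\|b_r\|_\infty dr<\infty$ a.s. If $\Phi:C(\Sp)\to\R$ is twice continuously Fr\'echet differentiable, then
\[
d\Phi(s_{Y_t})=\Big[\Phi'(s_{Y_t})b_t+\frac12\sum_k\Phi''(s_{Y_t})(Z^k_t,Z^k_t)\Big]dt+\sum_k\Phi'(s_{Y_t})Z^k_t\,dB^k_t .
\]
\end{prop}

\begin{proof}
Take finite continuous partitions of unity $\{\varphi_{l,i}\}_i$ on $\Sp$ whose supports have diameters tending to $0$ as $l\to\infty$. Put $\Pi_lg:=\sum_i\varphi_{l,i}\int g\varphi_{l,i}\,d\sigma/\int\varphi_{l,i}\,d\sigma$. These finite-rank operators are bounded on $\X_2$. On $C(\Sp)$ they are contractions, and they converge to the identity uniformly on compact sets. Apply the finite-dimensional It\^o formula to $\Phi(\Pi_ls_{Y_t})$. For almost every $\omega$, the paths of $s_Y$ and of all the $\Pi_ls_Y$ lie in one compact set, on which $\Phi'$ and $\Phi''$ are bounded. Since $\|b\|_\infty$ and $\|Z\|_\infty^2$ are integrable in time, dominated convergence applies to the $dt$-terms and to the quadratic variation of the error in the $dB$-term.
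\end{proof}

\subsection{Failure of the Representation from Dimension Five}

We now show that Theorem \ref{rep} is sharp. The martingale below uncovers a convex surface along a space-filling curve, on all scales at once. At each time, the contributions of the different scales to the integrand add up in one direction. Their contributions to the curvature have independent signs, which allows the surface to stay convex.

\begin{thm}\label{counter}
Let $d\ge5$. There is a set-valued martingale $M$ with $\|M_T\|\le2$ that has the following properties.

(i) For a.e.\ $(t,\omega)$, we have $\|Z^M_t\|_p=\infty$ for every supercritical $p$, and in particular for $p=\infty$.

(ii) Along any sequence of deterministic partitions with mesh tending to $0$,
\[
\sum_ih^2(M_{t_{i+1}},M_{t_i})\to\infty\qquad\text{in probability}.
\]
\end{thm}

\begin{proof}
By scaling we may take $T=1$. We use only $B^1$, and identify an integrand with its first component. Note that $n\ge4$.

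\smallskip
{\it Step 1. Construction.} For $j\ge1$ let $\Q_j$ be the partition of $[0,1)^n$ into half-open cubes of side $\ell_j:=5^{-j}$. Each $Q\in\Q_j$ has $5^n$ children in $\Q_{j+1}$. Let $Q^+$ be the central child and $Q^-$ the child containing $x_Q$. Then $\psi_Q=1$ on $Q^+$, and $\psi_Q=0$ on every corner child, including $Q^-$.

Fix an enumeration of the $5^n$ positions of a child. It assigns to each $Q\in\Q_j$ a half-open $5^n$-adic interval $I_Q\subset[0,1)$ of length $\ell_j^n$, in such a way that the intervals of the children of $Q$ partition $I_Q$. For $t\in[0,1)$, let $Q_j(t)$ be the cube in $\Q_j$ whose interval contains $t$. For $Q\in\Q_j$ put
\[
\rho_Q:=(2\ell_{j+1}^n)^{-1/2}\big(\one_{I_{Q^+}}-\one_{I_{Q^-}}\big),\qquad \zeta_Q:=\int_0^1\rho_Q\,dB^1,\qquad \e_Q:=\tanh\zeta_Q .
\]
Each $\rho_Q$ has mean zero and is constant on the intervals of the children of $Q$. Hence the $\rho_Q$ are orthonormal, and the $\zeta_Q$ are independent standard Gaussian variables.

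For $Q\in\Q_j$, with ancestors $Q_1\supset\dots\supset Q_j=Q$, define
\[
S_Q(x):=\sum_{i<j}\frac{\ell_i^2}{i}\,\e_{Q_i}\nabla^2\psi_{Q_i}(x),\qquad R_Q:=\max_{i\le j}|S_{Q_i}(x_{Q_i})|,\qquad \chi_Q:=e^{-R_Q}.
\]
The $i$-th term of $S_Q$ is bounded by $C/i$ and is $C\ell_i^{-1}$-Lipschitz in $x$. Therefore
\begin{equation}\label{osc}
|S_Q(x)-S_Q(x_Q)|\le C\ell_j\sum_{i<j}\ell_i^{-1}\le C,\qquad x\in\overline Q .
\end{equation}
Finally, let
\[
g_J:=\sum_{j\le J}\frac{\ell_j^2}{j}\sum_{Q\in\Q_j}\chi_Q\e_Q\psi_Q,\qquad g:=\lim_{J\to\infty}g_J .
\]
The convergence is uniform in $(x,\omega)$.

\smallskip
{\it Step 2. Convexity.} Fix $x\in[0,1)^n$, and let $Q_1\supset Q_2\supset\cdots$ be the cubes containing $x$. Write $S_j:=S_{Q_j}(x)$ and $R_j:=R_{Q_j}$. Then $S_1=0$, the sequence $R_j$ is nondecreasing, and $|S_{j+1}|\le|S_j|+C\le R_j+C$ by \eqref{osc}. Summation by parts gives
\[
\nabla^2g_J(x)=\sum_{j\le J}e^{-R_j}(S_{j+1}-S_j)=e^{-R_J}S_{J+1}+\sum_{j<J}\big(e^{-R_j}-e^{-R_{j+1}}\big)S_{j+1}.
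\]
Consequently,
\[
|\nabla^2g_J(x)|\le\sup_{r\ge0}\,(r+C)e^{-r}+\int_0^\infty(r+C)e^{-r}dr,
\]
and this bound does not depend on $J$, $x$ or $\omega$. By Lemma \ref{chart} there is a constant $c_1>0$ such that each $1+c_1\widehat g_J$ is a support function. The uniform limit $1+c_1\widehat g$ is then the support function of some $\xi\in\LL^2$ with $\|\xi\|\le2$. Let $M_t:=\E[\xi|\F_t]$.

Regard $g$ as a random element of $L^2([0,1]^n)$, and put $z:=Z[g]$. Then $Z^M_t=c_1\widehat{z_t}$. By \eqref{hat}, it suffices for (i) to show that $\|z_t\|_{L^p}=\infty$.

\smallskip
{\it Step 3. A lower bound for the integrand.} Let $Q\in\Q_j$. The variable $\chi_Q\in(0,1]$ is a function of $\zeta_{Q_1},\dots,\zeta_{Q_{j-1}}$, and it is $(C/i)$-Lipschitz in $\zeta_{Q_i}$. The Clark--Ocone formula and the chain rule for Lipschitz functions (cf.\ \cite[\S\S1.2--1.3]{Nua}) give
\[
Z[\chi_Q\e_Q]_t=\rho_Q(t)\,\E[\chi_Q\tanh'(\zeta_Q)\,|\,\F_t]+r_Q(t),\qquad |r_Q(t)|\le C\sum_{i<j}\frac{\ell_i^{-n/2}}{i}\one_{I_{Q_i}}(t).
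\]
We multiply by $j^{-1}\ell_j^2\psi_Q(x)$ and sum over $Q$ and $j$. By \eqref{hilbert} the resulting series in $j$ converges absolutely in $L^2(dt\,d\mathbb P\,dx)$, and hence almost everywhere, to $z_t(x)$.

Put $\lambda_j:=\ell_j^{2-n/2}$. For a given $x$, at most one cube $Q$ of each generation has $\psi_Q(x)\ne0$. If moreover $t\in I_{Q_i}$, then $x\in Q_i(t)$. Hence the terms $r_Q$ contribute, in absolute value, at most
\begin{equation}\label{error}
C\sum_i\frac{\ell_i^{-n/2}}{i}\one_{Q_i(t)}(x)\sum_{j>i}\frac{\ell_j^2}{j}\le C\sum_i\frac{\lambda_i}{i^2}\one_{Q_i(t)}(x).
\end{equation}
The other terms add up to
\begin{equation}\label{mainterm}
\sum_j\frac{\ell_j^2}{j}\,\rho_{Q_j(t)}(t)\,\psi_{Q_j(t)}(x)\,\E[\chi_{Q_j(t)}\tanh'(\zeta_{Q_j(t)})\,|\,\F_t].
\end{equation}

For $J\ge2$ let $Q_J^*(t)$ be a corner child of $Q_J(t)$ other than $Q_{J+1}(t)$, and let $x\in Q^*_J(t)$. The terms of \eqref{error} with $i>J$ vanish, and so do the terms of \eqref{mainterm} with $j\ge J$. For $j<J$ we have $x\in Q_{j+1}(t)$, so that
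\[
\rho_{Q_j(t)}(t)\,\psi_{Q_j(t)}(x)=(2\ell_{j+1}^n)^{-1/2}\,\delta_j(t),\qquad \delta_j(t):=\one_{\{Q_{j+1}(t)=Q_j(t)^+\}}.
\]
Define $\kappa_j(t):=\delta_j(t)\,\E[\chi_{Q_j(t)}\tanh'(\zeta_{Q_j(t)})\,|\,\F_t]\ge0$. We have shown that, for a.e.\ $(t,\omega)$ and all $J\ge2$,
\begin{equation}\label{lower}
z_t\ge c\sum_{j<J}\frac{\lambda_j\kappa_j(t)}{j}-C\sum_{i\le J}\frac{\lambda_i}{i^2}\qquad\text{a.e.\ on }Q_J^*(t).
\end{equation}

\smallskip
{\it Step 4. Divergence.} We claim that
\begin{equation}\label{div}
\sum_j\frac{\kappa_j(t)}{j}=\infty\qquad\text{for a.e.\ }(t,\omega).
\end{equation}
Recall that a series of independent, nonnegative, uniformly bounded variables diverges almost surely if the series of the means diverges. Under Lebesgue measure the $\delta_j$ are independent with mean $5^{-n}$, so $\sum_j\delta_j(t)/j=\infty$ for a.e.\ $t$. Fix such a $t$. The $\zeta_{Q_j(t)}$ are independent and identically distributed, so
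\[
\sum_j\frac{\delta_j(t)}{j}\tanh'(\zeta_{Q_j(t)})=\infty\qquad\text{a.s.}
\]
Let $x(t)$ be the common point of the closures of the $Q_j(t)$. The matrices $S_{Q_j(t)}(x(t))$ are the partial sums of a series of independent centered terms, of which the $i$-th is bounded by $C/i$. They converge almost surely. By \eqref{osc}, $\sup_jR_{Q_j(t)}<\infty$, that is, $\inf_j\chi_{Q_j(t)}>0$ almost surely. Thus the last series still diverges almost surely after its $j$-th term is multiplied by $\chi_{Q_j(t)}$. Conditional monotone convergence and Fubini's theorem give \eqref{div}.

\smallskip
{\it Step 5. Proof of (i).} Fix $(t,\omega)$ for which \eqref{lower} and \eqref{div} hold. If $n=4$, then $\lambda_j=1$, and the right side of \eqref{lower} tends to infinity with $J$. Hence $\|z_t\|_{L^\infty}=\infty$.

If $n>4$, then $\lambda_j$ grows geometrically, so $\sum_{i\le j+1}\lambda_i/i^2\le C\lambda_j/j^2$. With $J=j+1$, \eqref{lower} gives
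\[
z_t\ge\frac{\lambda_j}{j^2}\big(c\,j\kappa_j(t)-C\big)\qquad\text{a.e.\ on a cube of volume }\ell_{j+2}^n .
\]
By \eqref{div}, $\limsup_jj\kappa_j(t)=\infty$. So for infinitely many $j$,
\[
\|z_t\|_{L^p}\ge j^{-2}\lambda_j\,\ell_{j+2}^{n/p}\ge c\,j^{-2}\,5^{j(\theta_p-2)} .
\]
The right side tends to infinity when $\theta_p>2$.

\smallskip
{\it Step 6. Proof of (ii).} Let $\{\mu_i\}$ be a dense sequence in $\{\mu\in\X_2:\int|\mu|\,d\sigma\le1\}$, and put $N_l(v):=\max_{i\le l}|\int\mu_iv\,d\sigma|$. These are continuous seminorms on $\X_2$ that increase to $\|v\|_\infty$. By \eqref{repr} and Lemma \ref{qv}, for each $l$,
\[
\sum_ih^2(M_{t_{i+1}},M_{t_i})\ge\sum_iN_l^2\big(s_{M_{t_{i+1}}}-s_{M_{t_i}}\big)\longrightarrow\int_0^1N_l^2(Z^M_t)\,dt\qquad\text{in }L^1(\Omega).
\]
By (i), the last integral increases to infinity almost surely as $l\to\infty$. This proves (ii).
\end{proof}

\begin{rem}
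Part (ii) does not depend on our choice of integral. Suppose that $M$ were represented by some set-valued stochastic integral obeying even the one-sided isometry $\E h^2(M_t,M_{t'})\le\E\int_t^{t'}\phi_r^2\,dr$, where $\phi$ is any square-integrable measure of the size of its integrand. The sums in (ii) would then be bounded in $L^1(\Omega)$. So for $d\ge5$ no such integral represents all bounded set-valued martingales.
\end{rem}

\subsection{Variation of the Paths}

The paths of a vector-valued Brownian martingale have finite $q$-variation for every $q>2$. We now find the corresponding exponent for sets. Put
\[
V_q(M):=\sup\sum_ih^q(M_{t_{i+1}},M_{t_i}),\qquad q_d:=\max\Big\{2,\frac{d-1}{2}\Big\},
\]
where the supremum is taken pathwise over all partitions of $[0,T]$.

\begin{thm}\label{variation}
If $q>q_d$, then $V_q(M)<\infty$ a.s.\ for every set-valued martingale $M$. If $1\le q<q_d$, then $V_q(M)=\infty$ a.s.\ for some set-valued martingale $M$.
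\end{thm}

\begin{proof}
Let $q>q_d$. We count jumps, as in \cite{PX}. By stopping $M$ when the continuous martingale $\E[\|M_T\|\,|\,\F_t]$ reaches a large level, and rescaling, we may assume $\|M_T\|\le1$. Apply Lemma \ref{chain} to $\eta=s_{M_T}$. Fix $k\ge0$ and put $X_t:=\sum_{j\le k+2}\E[\eta_j|\F_t]$. Then $\|s_{M_t}-X_t\|_\infty\le2^{-k-2}$ for all $t$. Define $\tau_0:=0$ and
\[
\tau_{i+1}:=\inf\{t\in(\tau_i,T]:\|X_t-X_{\tau_i}\|_\infty\ge2^{-k-2}\},\qquad\inf\emptyset:=\infty .
\]
Let $\nu_k$ be the number of $i\ge1$ with $\tau_i\le T$. By \eqref{fin2}, applied to the times $\tau_i\wedge T$, and by Minkowski's inequality,
\[
4^{-k-2}\,\E\nu_k\le C\Big(\sum_{j\le k+2}2^{j(n/4-1)}\Big)^2,\qquad\text{so that}\qquad\E\nu_k\le C(k+2)^22^{kq_d}.
\]
If $t<t'$ and $h(M_t,M_{t'})>2^{-k}$, then $\|X_{t'}-X_t\|_\infty>2^{-k-1}$, so $(t,t']$ contains some $\tau_i$. Hence any partition has at most $\nu_k$ increments larger than $2^{-k}$. All increments are at most $2$. Therefore $V_q(M)\le\sum_{k\ge0}2^{(1-k)q}\nu_k$, which has finite expectation.

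For $q<2$ the martingale $M_t=\{(B^1_t,0,\dots,0)\}$ has infinite $q$-variation. It remains to treat $q<n/2$. Take the cubes $\Q_j$ from the proof of Theorem \ref{counter}, and pairwise disjoint nondegenerate intervals $J_Q\subset[0,T]$, one for each cube. Let $\e_Q$ now be the sign of the increment of $B^1$ over $J_Q$. By Lemma \ref{chart} and uniform convergence, for a small $c_1>0$ the formula
\[
s_{M_T}:=1+c_1\sum_j\frac{\ell_j^2}{j^2}\sum_{Q\in\Q_j}\e_Q\widehat{\psi_Q}
\]
defines a bounded set-valued martingale. The increment of $s_M$ over $J_Q$ is $c_1j^{-2}\ell_j^2\e_Q\widehat{\psi_Q}$ for $Q\in\Q_j$. By \eqref{hat}, $V_q(M)\ge c\sum_j5^{jn}(j^{-2}5^{-2j})^q=\infty$.
\end{proof}

\section{Set-Valued BSDEs with $Z$-Dependent Drivers}

We now return to the equation \eqref{bsde0}. Fix $p\in[2,\infty]$, a terminal value $\xi\in\LL^2$, and a driver $f:[0,T]\times\Omega\times\K\times\X_p^m\to\K$.

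\begin{defn}\label{sol}
A solution of \eqref{bsde0} is a pair $(Y,Z)$, where $Y$ is an adapted $h$-continuous $\K$-valued process with $\E\sup_t\|Y_t\|^2<\infty$ and $Z\in\HH_p$, such that almost surely
\begin{equation}\label{bsde}
s_{Y_t}+\int_t^TZ_r\,dB_r=s_\xi+\int_t^Ts_{f(r,Y_r,Z_r)}\,dr,\qquad t\in[0,T].
\end{equation}
\end{defn}

We consider two Lipschitz conditions, according to whether $\varrho$ below stands for $D$ or for $h$.

\begin{assum}\label{lip}
(i) $f$ is jointly measurable for the progressive $\sigma$-field and the Borel $\sigma$-fields of $(\K,h)$ and $\X_p^m$.

(ii) $\E\int_0^T\|f(t,\{0\},0)\|^2dt<\infty$.

(iii) There is $K>0$ such that, for all values of the arguments,
\[
\varrho\big(f(t,A,z),f(t,A',z')\big)\le K\big(\varrho(A,A')+\|z-z'\|_p\big).
\]
\end{assum}

\begin{rem}\label{examples}
Condition (iii) holds with $\varrho=D$ for all drivers of the form
\[
f(t,A,z)=L_tA+\{\varphi_0(t,A,z)\}+\sum_{i=1}^N\varphi_i(t,A,z)A^i_t .
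\]
Here the matrices $L_t$ and the sets $A^i_t$ are bounded, $\varphi_0$ takes values in $\R^d$, the other $\varphi_i$ are nonnegative, and all $\varphi_i$ are uniformly Lipschitz for $h(A,A')+\|z-z'\|_p$. An example with $p=\infty$ is $f(z)=\|z\|_\infty\U$, which enlarges the set at a rate given by its volatility in the worst direction. If $\xi$ and $f$ are single-valued, then $Z_t(u)$ is linear in $u$ and \eqref{bsde} reduces to \eqref{scalar}.
\end{rem}

\subsection{Existence and Uniqueness}

\begin{thm}\label{wellposed}
Let Assumption \ref{lip} hold in one of the following two cases:

(a) $\varrho=D$ and $p$ is subcritical (so that $p=\infty$ is allowed if $d\le4$);

(b) $\varrho=h$ and $p=2$.

\noindent Then \eqref{bsde0} has a unique solution for every $\xi\in\LL^2$. If $(Y',Z')$ is the solution with terminal value $\xi'$, then
\begin{equation}\label{stab}
\E\sup_{t\le T}h^2(Y_t,Y'_t)+\|Z-Z'\|^2_{\HH_p}\le C\,\E\varrho^2(\xi,\xi').
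\end{equation}
\end{thm}

\begin{proof}
Let $|\cdot|_\varrho$ be $|\cdot|_*$ in case (a) and $\|\cdot\|_\infty$ in case (b). By Proposition \ref{key}(i) and by \eqref{hilbert}, respectively,
\begin{equation}\label{Zest}
\|Z[\eta]\|^2_{\HH_p}\le C\,\E|\eta|_\varrho^2 .
\end{equation}
Fix $t_0\in[0,T)$. Let $\mathcal E$ be the set of progressively measurable pairs $(Y,Z)$ on $[t_0,T]$, with values in $\K\times\X_p^m$, such that $\E\int_{t_0}^T(\|Y_r\|^2+\|Z_r\|_p^2)\,dr<\infty$. We give $\mathcal E$ the metric whose square is
\[
\Theta:=\E\int_{t_0}^T\big(\varrho^2(Y_r,Y'_r)+\|Z_r-Z'_r\|_p^2\big)\,dr .
\]
This space is complete. Indeed, a Cauchy sequence converges for the metric defined with $h\le\varrho$. It then converges in $\mathcal E$, by the lower semicontinuity of $\varrho$ and Fatou's lemma.

Given $(Y,Z)\in\mathcal E$, put $F_r:=f(r,Y_r,Z_r)$. Since $\varrho(A,\{0\})=\|A\|$, Assumption \ref{lip} gives $\E\int_{t_0}^T\|F_r\|^2dr<\infty$. Define
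\[
\bar Y_t:=\E\Big[\xi+\int_t^TF_r\,dr\,\Big|\,\F_t\Big],\qquad \bar Z:=Z\Big[s_\xi+\int_{t_0}^Ts_{F_r}\,dr\Big]\qquad\text{on }[t_0,T].
\]
The process $s_{\bar Y}$ is a continuous martingale minus $\int_{t_0}^\cdot s_{F_r}dr$. So $\bar Y$ is $h$-continuous, and $\E\sup_t\|\bar Y_t\|^2<\infty$ by Doob's inequality. By \eqref{Zest}, $(\bar Y,\bar Z)\in\mathcal E$. The solutions on $[t_0,T]$ are exactly the fixed points of the map $(Y,Z)\mapsto(\bar Y,\bar Z)$.

Take a second pair $(Y',Z')$ and a terminal value $\xi'$, and put
\[
\Delta_t:=s_\xi-s_{\xi'}+\int_t^T(s_{F_r}-s_{F'_r})\,dr,\qquad \Gamma:=\varrho(\xi,\xi')+\int_{t_0}^T\varrho(F_r,F'_r)\,dr .
\]
Then $s_{\bar Y_t}-s_{\bar Y'_t}=\E[\Delta_t|\F_t]$ and $\bar Z-\bar Z'=Z[\Delta_{t_0}]$ on $[t_0,T]$. By Jensen's inequality (Proposition \ref{Dprop}(ii) in case (a)),
\begin{equation}\label{Yest}
|\Delta_t|_\varrho\le\Gamma,\qquad \varrho(\bar Y_t,\bar Y'_t)\le\E[\Gamma|\F_t],\qquad t\in[t_0,T].
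\end{equation}
Together with \eqref{Zest}, the Lipschitz condition and the Cauchy--Schwarz inequality, this shows that the squared distance $\bar\Theta$ between the images satisfies
\begin{equation}\label{contr}
\bar\Theta\le C\,\E\Gamma^2\le C_1\big(\E\varrho^2(\xi,\xi')+(T-t_0)\Theta\big),
\end{equation}
where $C_1$ does not depend on $t_0,\xi,\xi'$.

Choose $t_0$ with $C_1(T-t_0)\le\frac12$. For $\xi=\xi'$, \eqref{contr} shows that the map is a contraction. So there is a unique solution on $[t_0,T]$. For two solutions, \eqref{contr} gives $\Theta\le2C_1\E\varrho^2(\xi,\xi')$, and hence $\E\Gamma^2\le C\,\E\varrho^2(\xi,\xi')$. By \eqref{Yest} and Doob's inequality, we obtain \eqref{stab} on $[t_0,T]$ and the bound $\E\varrho^2(Y_{t_0},Y'_{t_0})\le C\,\E\varrho^2(\xi,\xi')$.

We now repeat the argument with terminal time $t_0$ and terminal value $Y_{t_0}$, on an interval of the same length. Both integrals in \eqref{bsde} are additive in time, so the pieces join to a solution. Finitely many steps cover $[0,T]$.
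\end{proof}

\begin{rem}\label{bsderem}
For every solution, $Z$ is the integrand of the set-valued martingale
\[
M_t:=\E\Big[\xi+\int_0^Tf(r,Y_r,Z_r)\,dr\,\Big|\,\F_t\Big],
\]
and $Y_t+M_T=\xi+\int_t^Tf(r,Y_r,Z_r)\,dr+M_t$ as sets. When $f$ is free of $z$, case (b) thus gives the solution found in \cite[\S6]{AMW}. Theorem \ref{rep} applies to $M$ in both cases. In particular, for $d\le4$ we always have $Z\in\HH^\alpha$ for $\alpha<(5-d)/4$, and Proposition \ref{ito} applies to $Y$.
\end{rem}

\subsection{Sharpness of the Assumptions}

The last theorem shows that case (a) cannot be extended to supercritical exponents, and that case (b) cannot be extended to any $p>2$.

\begin{thm}\label{sharp}
(i) If $p$ is supercritical, there is a bounded $\xi\in\LL^2$ for which \eqref{bsde0} has no solution, both for $f\equiv\{0\}$ and for $f(z)=\|z\|_p\U$.

(ii) If $p>2$ is subcritical, there is a bounded driver $f$, free of $A$, which satisfies Assumption \ref{lip} with $\varrho=h$ and $K=1$, and for which \eqref{bsde0} with $\xi=\{0\}$ has two different solutions.
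\end{thm}

\begin{proof}
(i) Take $\xi=M_T$ from Theorem \ref{counter}. For either driver, $s_f$ is a constant function on $\Sp$. So for any solution, $Z_t-Z^M_t$ is constant on $\Sp$ as well. Then $\|Z_t\|_p=\infty$ a.e., a contradiction.

(ii) Note that $\theta_p>0$. Choose an integer $b$ with $b^{\theta_p}\ge2$, and put $l_k:=l_0b^k$, where $l_0$ is a large even integer to be fixed below. For $k\ge0$ let
\[
J_k:=\big[T(1-2^{-k}),\,T(1-2^{-k-1})\big),\qquad a_k:=\frac{c_0}{\|\nabla^2\psi\|_{L^\infty}}\,l_k^{-2}.
\]
For $k\ge1$, divide $[0,1)^n$ into cubes of side $1/l_k$, and group them into $N_k:=l_k^n/2$ pairs $(Q_{k,i},Q'_{k,i})$. Divide $J_{k-1}$ into $N_k$ intervals of length $\delta_k:=|J_{k-1}|/N_k$. Let $\zeta_{k,i}$ be the increment of $\delta_k^{-1/2}B^1$ over the $i$-th interval, and set
\[
G_k:=\sum_{i=1}^{N_k}\big(\cos(\zeta_{k,i})\,\widehat{\psi_{Q_{k,i}}}+\sin(\zeta_{k,i})\,\widehat{\psi_{Q'_{k,i}}}\big),\qquad G_0:=0 .
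\]
Then $\|G_k\|_\infty\le1$, and $G_k$ is known at the start of $J_k$. By Lemma \ref{chart}, $1+aG_k$ is a support function for $0\le a\le a_k$. We may therefore define $f$ by $f(T,z):=\U$ and
\[
s_{f(t,z)}:=1+\big(\|z\|_p\wedge a_k\big)G_k,\qquad t\in J_k .
\]
This driver is progressively measurable, $\|f\|\le2$, and $h(f(t,z),f(t,z'))\le\|z-z'\|_p$. Since $f(t,0)=\U$, one solution is $Y_t=(T-t)\U$, $Z=0$.

To find another, define $F_t\in\K$ by $s_{F_t}:=1+a_kG_k$ for $t\in J_k$, and put
\[
\tilde Y_t:=\E\Big[\int_t^TF_r\,dr\,\Big|\,\F_t\Big],\qquad \tilde Z:=Z\Big[\int_0^Ts_{F_r}\,dr\Big]=\sum_{k\ge1}a_k|J_k|\,Z[G_k].
\]
By Theorem \ref{rep}(i), $\tilde Z\in\HH_p$. The pair $(\tilde Y,\tilde Z)$ satisfies \eqref{bsde} with $F$ in place of the driver. It remains to show that $\|\tilde Z_t\|_p\ge a_{k-1}$ on $J_{k-1}$ for all $k\ge1$. For then $f(t,\tilde Z_t)=F_t$ a.e., and $\tilde Z\ne0$.

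The process $Z[G_k]$ vanishes outside $J_{k-1}$. Let $[\tau,\tau+\delta_k)$ be the $i$-th subinterval of $J_{k-1}$, and put $\beta_t:=\delta_k^{-1/2}(B^1_t-B^1_\tau)$ and $w_t:=\exp(-(\tau+\delta_k-t)/(2\delta_k))$. For $t$ in this subinterval, the conditional expectations of $\cos\zeta_{k,i}$ and $\sin\zeta_{k,i}$ given $\F_t$ are $w_t\cos\beta_t$ and $w_t\sin\beta_t$. Hence the first component of $Z[G_k]_t$ is
\[
\delta_k^{-1/2}w_t\big(-\sin(\beta_t)\,\widehat{\psi_{Q_{k,i}}}+\cos(\beta_t)\,\widehat{\psi_{Q'_{k,i}}}\big).
\]
Here $w_t\ge e^{-1/2}$, the two functions have disjoint supports, and one of $|\sin\beta_t|$, $|\cos\beta_t|$ is at least $2^{-1/2}$. By \eqref{hat},
\[
\|Z[G_k]_t\|_p\ge c\,\delta_k^{-1/2}l_k^{-n/p}\ge c\,|J_{k-1}|^{-1/2}\,l_k^{\theta_p},\qquad t\in J_{k-1}.
\]
Since $a_k=b^{-2}a_{k-1}$, $|J_k|=T2^{-k-1}$ and $l_k^{\theta_p}\ge2^kl_0^{\theta_p}$, we conclude that
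\[
\|\tilde Z_t\|_p\ge c\,b^{-2}\,2^{k/2}\,l_0^{\theta_p}\,a_{k-1},\qquad t\in J_{k-1},
\]
with $c$ independent of $k$ and $l_0$. For large $l_0$ the right side is at least $a_{k-1}$ for all $k\ge1$.
\end{proof}

\begin{rem}
For the Hausdorff norm, the above results cover every dimension. For $d\ge6$ we have not decided the two borderline cases $p=2(d-1)/(d-5)$ in Theorem \ref{rep} and $q=(d-1)/2$ in Theorem \ref{variation}. Also, uniqueness in Theorem \ref{wellposed} makes the maps $\xi\mapsto Y_t$ time-consistent, but we do not address the converse problem, raised in \cite{AMW}, of characterizing set-valued dynamic risk measures by such equations.
\end{rem}

\end{document}
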